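\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Qed}{\hfill\rule{2.5mm}{3mm}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A local involution on a boundary with point defects makes any number of
families of fermions compactified on a flat space massless and mass protected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaluza-Klein theories with gravity alone give no chiral fermions when the
internal space is smooth and closed. Manko\v c Bor\v stnik and Nielsen obtained
one mass protected spinor of charge $1/2$ on a flat disk by means of an
involution boundary condition, but their states do not form a complete set.
We take one spinor on a flat domain of any odd dimension $n+1\ge3$ and impose
an involution which contains no derivatives and is smooth except at finitely
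many points of the wall. We prove that the mass operator is self-adjoint with
a discrete spectrum and that propagation is causal, and we determine all the
massless states. They have one handedness, and each suitable point defect
supplies exactly one chiral spinor representation of $Spin(n)$. A ball in
$d=1+6$ carries a single massless spinor of charge $1/2$. A ball with two
cavities in $d=1+14$ carries three ${\bf 16}$'s of $Spin(10)$ and no other
massless fermion. We also show that no local condition achieves this for a
Weyl spinor on a disk, and that the defects are necessary, because Witten's
no-go theorem extends to every smooth pointwise elliptic boundary condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

In a Kaluza-Klein theory with no gauge field other than gravity, the charges of
a fermion are its angular momenta in the internal space. The fermion is mass
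protected only if it has no partner of the opposite handedness with the same
charges. On a smooth closed internal space such a partner always exists. This
is Witten's no-go theorem \cite{witten}, which rests on a theorem of Atiyah and
Hirzebruch \cite{ah}.

Manko\v c Bor\v stnik and Nielsen proposed to avoid the theorem by giving the
internal space a wall. The space can then be flat, so that it solves the vacuum
equations of gravity. For a Weyl spinor on $M^{(1+3)}\times$ a disk their first
boundary condition \cite{mn05} leaves massless states of one handedness, with
all the charges $1/2,3/2,\dots$. The involution of ref.~\cite{mn06} and the
later condition of ref.~\cite{mn07} leave only the charge $1/2$. These two
conditions contain derivatives and remove the massive states of the other
charges as well. The remaining states therefore do not span the Hilbert space,
and Hermiticity is obtained on their span after a redefinition of the momentum.
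The gauge group is $U(1)$ and there is one family.

Other ways around the theorem give up the flat background or the pure
gravitational origin of the massless gauge fields. Wetterich \cite{wetterich}
obtained chiral generations, also for $SO(10)$, from curved noncompact spaces.
Lukman, Manko\v c Bor\v stnik and Nielsen \cite{lmn} found a complete spectrum
with one massless state on a punctured sphere with an independent spin
connection, and families were added to this $U(1)$ model in ref.~\cite{lm}.
Recent constructions use background gauge bundles \cite{krasnov,shaya} or
chiral couplings to massive gauge fields \cite{baptista}.

We keep the flat space and a smooth wall, and go to an odd number of
dimensions. On the left handed part of the spinor we impose
\begin{equation}
(\Gamma_s\psi_L=\psi_L)|_{\rm wall},\qquad \Gamma_s^2=I,\qquad
\Gamma_s^\dagger=\Gamma_s,
\end{equation}
where $\Gamma_s$ is the internal gamma matrix along a unit vector $s$. When $s$
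is the normal, this is the bag condition \cite{bag}. We tilt $s$ towards the
wall, in such a way that its tangential part points radially away from (or
towards) a few isolated points, the defects.

In this paper:\\
i) {\em We prove that this involution gives a self-adjoint, local and causal
theory with a complete discrete mass spectrum, and we find all its massless
states}, in every odd $d\ge7$ and for any shape of the wall away from the
defects (the Theorem of Sect.~\ref{involution}).\\
ii) {\em We obtain from one spinor any prescribed number of mass protected
families of $Spin(n)$, with no other massless fermions}
(Sect.~\ref{properties}). The massless spectrum of ref.~\cite{mn06} is the case
of one family and $n=2$.\\
iii) {\em We show why the setting of ref.~\cite{mn06} has to be changed}
(Sect.~\ref{nogo}). The disk model has exactly one self-adjoint completion with
the same massless state, and it is nonlocal. Without defects, no pointwise
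elliptic condition on any compact manifold gives a chiral spectrum.

That chirality can come from normalizable modes at a singular point is an idea
of refs.~\cite{wetterich,lmn}; see also ref.~\cite{aw}. There the background
fields are singular or the space is not compact, while here only the boundary
condition is singular. Our analysis near a defect adapts the methods for
conical points of refs.~\cite{chou,bs}. Smooth local boundary conditions are
classified in ref.~\cite{guv}, and jumps of a boundary condition in two
dimensions are treated in ref.~\cite{cl}.

\section{Equations of motion and solutions}
\label{equations}

Let $n\ge2$ be even, and let $\Omega\subset\R^{n+1}$ be a bounded connected
open set with a smooth boundary, the wall. Space-time is
$M^{(1+3)}\times\Omega$, so that $d=n+5$. Let $\Gamma^1,\dots,\Gamma^{n+1}$ be
Hermitean matrices on $S=\mathbb{C}^{2^{n/2}}$ with
$\{\Gamma^a,\Gamma^b\}=2\delta^{ab}$. We write $\Gamma_v=v^a\Gamma^a$ and
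$D=\Gamma^a\partial_a$. One irreducible spinor in $d$ dimensions is a pair
$\Psi=(\psi_L,\psi_R)$ of Weyl spinors of $d=1+3$ with values in $S$. Its
Hamiltonian is
\begin{equation}
\cH=\begin{pmatrix} i\vec\sigma\cdot\vec\nabla&0\\
0&-i\vec\sigma\cdot\vec\nabla\end{pmatrix}+\cM,\qquad
\cM=\begin{pmatrix}0&-D\\ D&0\end{pmatrix},
\label{ham}
\end{equation}
where $\vec\nabla$ acts in the ordinary three dimensions. The two terms
anticommute, so $\cM$ is the mass operator. From now on we suppress the
$(1+3)$-dimensional coordinates and spin. Massless states are the solutions of
$D\psi_L=0$ or of $D\psi_R=0$ which obey the boundary conditions.

We shall need the homogeneous solutions in a half space. Write $x=(y,z)$ with
$y\in\R^n$ and $z>0$, and put $\rho=|y|=r\sin\theta$, $z=r\cos\theta$. Denote by
$\Gamma_z,\Gamma_\rho,\Gamma_r,\Gamma_\theta$ the matrices along the
corresponding unit vectors, and define
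\begin{equation}
K=\frac{n-1}{2}-\sum_{i<j\le n}\Gamma^i\Gamma^j(y^i\partial_j-y^j\partial_i),
\qquad
L=\frac n2-\sum_{a<b}\Gamma^a\Gamma^b(x^a\partial_b-x^b\partial_a).
\end{equation}
These are the Dirac operators of the spheres $S^{n-1}$ and $S^n$. They obey
$\{K,\Gamma_\rho\}=0=\{L,\Gamma_r\}$ and
\begin{equation}
\sum_{i\le n}\Gamma^i\partial_i
=\Gamma_\rho\Big(\partial_\rho+\frac{n-1}{2\rho}-\frac K\rho\Big),\qquad
D\,(r^{-n/2}\phi)=r^{-n/2}\,\Gamma_r\Big(\partial_r-\frac Lr\Big)\phi .
\label{polar}
\end{equation}
If $\phi$ depends only on the angles and $L\phi=\lambda\phi$, then
$r^{-n/2+\lambda}\phi$ is a massless solution.

Let $V_l^\pm$, $l=0,1,\dots$, be the space of homogeneous polynomials $v(y)$ of
degree $l$ with $\Gamma^i\partial_iv=0$ and $\Gamma_zv=\pm v$, restricted to
$S^{n-1}$. The $V_l^\pm$ are mutually inequivalent irreducible representations
of $Spin(n)$, and the spaces $V_l^\pm$ and $\Gamma_\rho V_l^\pm$ together give
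an orthogonal decomposition of $L^2(S^{n-1},S)$ \cite{dss}. On $V^\pm_l$ the
operator $K$ has the value
\begin{equation}
\kappa=\kappa_l=l+\frac{n-1}2 .
\end{equation}
$V_0^\pm$ are the two chiral spinor representations. For $n=2$, with
$\Gamma^a$ the Pauli matrices, $V_l^\pm$ is a single state of charge
$\pm(l+1/2)$.

The matrix $U=\exp(\frac\theta2\Gamma_\rho\Gamma_z)$ commutes with
$\Gamma_\rho K$ and obeys $U\Gamma_zU^{-1}=\Gamma_r$,
$U\Gamma_\rho U^{-1}=\Gamma_\theta$. If we write
$\phi=(\sin\theta)^{-(n-1)/2}U\tilde\phi$, it follows from Eq.~(\ref{polar})
that $L$ acts on $\tilde\phi$ as
$\Gamma_\rho\Gamma_z(\partial_\theta-K/\sin\theta)$. For
\begin{equation}
\tilde\phi=\big(f(\theta)+g(\theta)\Gamma_\rho\big)v,\qquad
v\in V_l^\epsilon,\quad\epsilon=\pm,
\label{ansatz}
\end{equation}
the equation $L\phi=\lambda\phi$ becomes, with $\mu=\epsilon\lambda$,
\begin{equation}
f'-\frac{\kappa}{\sin\theta}f=\mu g,\qquad
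g'+\frac{\kappa}{\sin\theta}g=-\mu f .
\label{fg}
\end{equation}
Up to a factor there is one solution for which $\phi$ is regular at $\theta=0$.
In terms of the hypergeometric function $F$ it is
\begin{eqnarray}
f&=&\tan^\kappa\tfrac\theta2\;
F(\mu,-\mu;\kappa+\tfrac12;\sin^2\tfrac\theta2),\nonumber\\
g&=&-\frac{\mu\sin\theta}{2\kappa+1}\,\tan^\kappa\tfrac\theta2\;
F(1+\mu,1-\mu;\kappa+\tfrac32;\sin^2\tfrac\theta2).
\label{hyper}
\end{eqnarray}
We define the angle $\alpha_l$ by $\tan(\alpha_l/2)=g/f$ at $\theta=\pi/2$,
$\mu=-1/2$. In Appendix~\ref{appendix} we prove that $0<\alpha_l<\pi/2$ and
\begin{equation}
\frac1{n+2l}<\sin\alpha_l<\frac1{n+2l-1}.
\label{alpha}
\end{equation}
Accordingly the $\alpha_l$ decrease strictly to zero.

\section{Boundary conditions and involution}
\label{involution}

Let $\nu$ be the outward unit normal of the wall and $P$ a finite nonempty set
of its points. We choose a unit vector field $s$ along
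$\partial\Omega\setminus P$ with the following properties.

(A) $s$ is smooth and $s\cdot\nu>0$.

(B) Near each $p\in P$ the wall is a piece of a hyperplane or of a round
sphere, and
\begin{equation}
s=\sin\beta_p\;\nu+\cos\beta_p\;\tau,\qquad 0<\beta_p<\pi .
\label{defect}
\end{equation}
Here $\beta_p$ is a constant and $\tau$ is the unit tangent to the geodesics of
the wall which start at $p$.

(C) Neither $\beta_p$ nor $\pi-\beta_p$ equals one of the angles $\alpha_l$.

With $\bar s=s-2(s\cdot\nu)\nu$ the mirror image of $s$ in the wall, the
boundary condition is
\begin{equation}
(\hat{\cal O}\Psi=\Psi)|_{\rm wall},\qquad
\hat{\cal O}=\begin{pmatrix}\Gamma_s&0\\0&\Gamma_{\bar s}\end{pmatrix},\qquad
\hat{\cal O}^2=I,\qquad\hat{\cal O}^\dagger=\hat{\cal O}.
\label{bc}
\end{equation}
It is Lorentz invariant in $d=1+3$. Since
$\{\Gamma_\nu,\Gamma_s\}=2s\cdot\nu$, it implies that on the wall
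\begin{equation}
\psi_L^\dagger\Gamma_\nu\psi_L=(s\cdot\nu)|\psi_L|^2,\qquad
\psi_R^\dagger\Gamma_\nu\psi_R=-(s\cdot\nu)|\psi_R|^2 .
\label{sign}
\end{equation}

For a tangent vector $\xi\ne0$ let
$\cN(\xi)=\ker(i\Gamma_\xi+|\xi|\Gamma_\nu)$. This subspace of $S$, of half the
dimension, consists of the amplitudes of the plane wave solutions which decay
away from the wall. A pointwise condition $\psi|_{\rm wall}\in E$, with $E$ a
smooth subbundle, is {\em elliptic} if $E\oplus\cN(\xi)=S$ for all $\xi\ne0$.
We use the following standard result \cite{bb,hormander}. On a compact manifold
with a smooth boundary, an operator of Dirac type, defined on the spinors of
the Sobolev space $H^1$ which obey an elliptic condition, is closed and
Fredholm. Its graph norm is equivalent to the $H^1$ norm, and its
eigenfunctions are smooth. Its adjoint is the formal adjoint on the $H^1$
spinors which obey the adjoint condition. By means of cutoff functions the
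estimate and the description of the adjoint apply locally, away from $P$.

For $u\in\cN(\xi)$ the number
$|\xi|u^\dagger\Gamma_\nu u=-iu^\dagger\Gamma_\xi u$ is both real and
imaginary, hence zero. By Eq.~(\ref{sign}) and (A), both conditions in
Eq.~(\ref{bc}) are therefore elliptic away from $P$.

Near a defect we may assume that the wall is flat. Indeed, a spherical wall is
straightened by a M\"obius map which fixes $p$, has the identity as its
differential there, and commutes with the rotations about the normal. The map
preserves Eq.~(\ref{defect}). Since $D$ is conformally covariant
\cite{hitchin}, $\psi$ and $D\psi$ change only by a spin rotation and by smooth
positive factors. We thus identify a neighbourhood of $p$ with a neighbourhood
of the origin in the half space of Sect.~\ref{equations}, with the $z$ axis
along $-\nu(p)$. We write $V_l^\pm(p)$ for the spaces $V_l^\pm$ in this frame.

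{\em Statement 1. On the hemisphere $\theta\le\pi/2$, with the condition
$\Gamma_s\phi=\phi$ on the equator, $L$ is self-adjoint and has a discrete
spectrum. Its eigenfunctions with $|\lambda|\le1/2$ are exactly the following:\\
i) for each $l$ with $\beta_p<\alpha_l$, one multiplet $V_l^+(p)$ with
$-1/2<\lambda<0$;\\
ii) for each $l$ with $\pi-\beta_p<\alpha_l$, one multiplet $V_l^-(p)$ with
$0<\lambda<1/2$.\\
For the condition $\Gamma_{\bar s}\phi=\phi$ the eigenfunctions are
$\Gamma_r\phi$, with the eigenvalues $-\lambda$.}

{\em Proof.} On the equator $\Gamma_\nu=\Gamma_\theta$ and
$\Gamma_\tau=\Gamma_r$. The boundary term in Green's formula for $L$ is given
by the matrix $\Gamma_\theta\Gamma_r$. It anticommutes with $\Gamma_s$, so the
condition is its own adjoint. The condition is elliptic, because the decaying
solutions for $L$ are those for $D$ with $\xi\perp\tau$. This proves the first
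claim.

On the pair $(f,g)$ of Eq.~(\ref{ansatz}), $\Gamma_s$ acts as
\[
\begin{pmatrix}\epsilon\cos\beta_p&\sin\beta_p\\
\sin\beta_p&-\epsilon\cos\beta_p\end{pmatrix}.
\]
Writing $g/f=\tan(\omega/2)$ at $\theta=\pi/2$, the condition is
$\omega=\beta_p$ for $\epsilon=+$ and $\omega=\pi-\beta_p$ for $\epsilon=-$.
By Appendix~\ref{appendix}, $\omega$ is an odd, continuous and strictly
decreasing function of $\mu$, which maps $[-1/2,1/2]$ onto
$[-\alpha_l,\alpha_l]$. With $\lambda=\epsilon\mu$ and (C) this gives i) and
ii). The last claim follows from $\{L,\Gamma_r\}=0$ and
$\Gamma_r\Gamma_s\Gamma_r=\Gamma_{\bar s}$. \Qed

It remains to say how spinors may behave at the defects. Let now $r$ be the
distance from $P$. Let $\cD_L$ be the space of all $\psi$ with
$\psi,D\psi\in L^2(\Omega,S)$ which are in $H^1$ outside every neighbourhood of
$P$ and obey $\Gamma_s\psi=\psi$ on the wall. Define $\cD_R$ in the same way
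with $\bar s$. In either space we distinguish the subspaces
\begin{equation}
\cD^{0}=\{\psi:\ \psi/r\in L^2\}\ \subset\
\cD^{\rm reg}=\{\psi:\ \psi/\sqrt r\in L^2\}.
\end{equation}
We put no further restriction on $\psi_L$, and require $\psi_R\in\cD_R^0$. As
we shall see, self-adjointness forces the second choice once the first is made.

{\bf Theorem.} {\em Assume (A), (B), (C), and let $\cM$ have the domain
$\cD_L\oplus\cD_R^0$.\\
a) $\cM$ is self-adjoint. Its spectrum is discrete, with finite multiplicities,
and its eigenstates form a complete orthonormal set. The domain is preserved by
multiplication with smooth functions, and no signal travels faster than
light.\\
b) There is no right handed massless state.\\
c) The space of left handed massless states is isomorphic to
\begin{equation}
\bigoplus_{p\in P}\ \ \bigoplus_{l:\ \alpha_l>\beta_p}V_l^+(p),
\label{massless}
\end{equation}
as a representation of the spin cover of any group of rotations which preserves
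$\Omega$, $s$ and each $p$.}

By Eq.~(\ref{alpha}), a defect with $\beta_p\ge\pi/2$ contributes nothing,
while a defect with
\begin{equation}
\beta_p<\frac\pi2,\qquad\frac1{n+1}\le\sin\beta_p\le\frac1n
\label{window}
\end{equation}
satisfies (C) and contributes {\em exactly one chiral spinor} $V_0^+(p)$. No
fine tuning of the angle is needed. We prove the Theorem in the next two
sections.

\section{Current through the wall}
\label{current}

The normal component of the probability current of Eq.~(\ref{ham}) is
$2\,{\rm Im}(\psi_L^\dagger\Gamma_\nu\psi_R)$. Since
$\Gamma_\nu\Gamma_{\bar s}=-\Gamma_s\Gamma_\nu$, the matrix $\Gamma_\nu$ maps
the allowed values of $\psi_R$ onto the orthogonal complement of the allowed
values of $\psi_L$. The current therefore vanishes at every point of the wall
outside $P$, and the two conditions in Eq.~(\ref{bc}) are adjoint to each
other.

The vector $\psi^\dagger\Gamma^a\psi$, built from one handedness only, has by
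Eq.~(\ref{sign}) a flux of a definite sign. We use it to exclude massless
states which are not singular enough at the defects. For $s=\nu$ this is the
known argument for the invertibility of the bag problem \cite{bw}.

{\em Statement 2. If $\psi$ lies in $\cD_L^{\rm reg}$ or in $\cD_R^{\rm reg}$
and $D\psi=0$, then $\psi=0$.}

{\em Proof.} Let $0\le\zeta_\delta\le1$ be a smooth function which vanishes for
$r<\delta/2$, equals $1$ for $r>\delta$, and obeys
$|\nabla\zeta_\delta|\le C/r$. From $\partial_a(\psi^\dagger\Gamma^a\psi)=0$
and Eq.~(\ref{sign}) we get
\begin{equation}
\int_{\partial\Omega}\zeta_\delta\,(s\cdot\nu)|\psi|^2\le
C\int_{r<\delta}\frac{|\psi|^2}{r}\ \longrightarrow\ 0\qquad(\delta\to0).
\end{equation}
Hence $\psi$ vanishes on the wall. Continued by zero across a piece of the wall
away from $P$, it still solves $D\psi=0$ weakly, so it is harmonic and real
analytic. It vanishes on an open set and $\Omega$ is connected, so $\psi=0$.
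\Qed

\section{Hermiticity of the operators and completeness of solutions}
\label{hermiticity}

Let $\phi_j$, with the eigenvalues $\lambda_j$, run over an orthonormal basis
of the eigenfunctions listed in i) and ii) of Statement 1, for all the defects.
Their number is finite and $0<|\lambda_j|<1/2$. Let $\eta(r)$ be a smooth
cutoff with a small support, equal to $1$ near $r=0$. Near the defect to which
$\phi_j$ belongs we put
\begin{equation}
e^L_j=\eta\,r^{-n/2+\lambda_j}\phi_j,\qquad
e^R_j=\eta\,r^{-n/2-\lambda_j}\Gamma_r\phi_j .
\end{equation}
These spinors lie in $\cD_L$ and $\cD_R$, respectively. No nonzero combination
of them lies in $\cD^0$.

{\em Statement 3. Every $\psi\in\cD_L$ has a unique decomposition
\begin{equation}
\psi=\psi^0+\sum_jc_j(\psi)\,e_j^L,\qquad
\|\psi^0/r\|+\sum_j|c_j(\psi)|\le C\,(\|\psi\|+\|D\psi\|),
\label{decomp}
\end{equation}
with $\psi^0\in\cD_L^0$. The same holds with $L$ replaced by $R$.}

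{\em Proof.} After multiplying by a cutoff we may assume that $\psi$ is
supported in a small half ball $r<r_0$ about one defect. Expand
$\psi=r^{-n/2}\sum u_\lambda(r)\phi_\lambda$ in all the eigenfunctions of $L$.
For almost every $r$ the restriction of $\psi$ to the hemisphere lies in the
domain of $L$. By Eq.~(\ref{polar}),
\[
\|\psi\|^2=\sum\|u_\lambda\|^2,\qquad\|D\psi\|^2=\sum\|h_\lambda\|^2,\qquad
h_\lambda=u_\lambda'-\frac\lambda r\,u_\lambda,
\]
with the norms of $L^2((0,\infty),dr)$ on the right.

Under the substitution $u=r^{1/2}w(t)$, $t=\ln r$, we have
$\|u/r\|=\|w\|_{L^2(\R)}$ and
$\|u'-\lambda u/r\|=\|w'-(\lambda-\frac12)w\|_{L^2(\R)}$. Since
$\lambda\ne1/2$, the Fourier transformation in $t$ gives a solution
$u^0_\lambda$ of $u'-\lambda u/r=h_\lambda$ with
\begin{equation}
\|u^0_\lambda/r\|\le\frac{\|h_\lambda\|}{|\lambda-1/2|}.
\label{hardy}
\end{equation}
Then $u_\lambda=u_\lambda^0+c\,r^\lambda$. For $\lambda>1/2$ we have $c=0$,
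because $u_\lambda$ vanishes for large $r$ and $r^{\lambda-1}$ is not square
integrable at infinity. For $\lambda<-1/2$ we have $c=0$, because $r^\lambda$
is not square integrable at zero. For the finitely many remaining eigenvalues
\[
|c|\,\|r^\lambda\|_{L^2(0,r_0)}\le\|u_\lambda\|+r_0\|u^0_\lambda/r\| .
\]
The spectrum stays at a positive distance from $1/2$, so the squares of
Eq.~(\ref{hardy}) can be summed, and Eq.~(\ref{decomp}) follows. For $\cD_R$
one replaces $\lambda$ by $-\lambda$. \Qed

{\em Proof of the Theorem, part a).} By Eq.~(\ref{decomp}), $\cD^0$ is closed
in the graph norm. If $\psi\in\cD^0$, then $\zeta_\delta\psi\to\psi$ in this
norm, because $|\nabla\zeta_\delta|\le C/r$. So $\cD^0$ is the closure of the
set of its elements which vanish near $P$. Green's formula for these elements
and the local elliptic theory of Sect.~\ref{involution} give
\begin{equation}
(D|_{\cD_R^0})^\dagger=-D|_{\cD_L},\qquad
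(D|_{\cD_L^0})^\dagger=-D|_{\cD_R}.
\label{adjoint}
\end{equation}
The two entries of $\cM$ are therefore closed and adjoint to each other, and
$\cM$ is self-adjoint.

By Eq.~(\ref{decomp}), on a set bounded in the graph norm the integral
$\int_{r<\delta}|\psi|^2$ tends to zero uniformly as $\delta\to0$. For
$r>\delta$ such a set is bounded in $H^1$. By Rellich's theorem $\cD_L$ and
$\cD_R$ are compactly embedded in $L^2$. Hence $\cM$ has a compact resolvent,
which gives the claims about the spectrum.

Multiplication by a bounded Lipschitz function preserves $\cD_L$ and $\cD_R^0$,
by their definition. It therefore preserves the domain of $\cH$, which is the
intersection of the domains of the two anticommuting terms in Eq.~(\ref{ham}).
Let $b$ be a bounded real function on $\R^3\times\Omega$ with Lipschitz
constant $k$. The commutator $[\cH,e^{2b}]$ is multiplication by a matrix of
norm at most $2ke^{2b}$. Differentiating $\|e^b\Psi\|^2$ with respect to the
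time $x^0$ we obtain
\[
\|e^b\Psi(x^0)\|\le e^{k|x^0|}\,\|e^b\Psi(0)\| .
\]
Take $b=k\min\{R,\,{\rm dist}(\,\cdot\,,{\rm supp}\,\Psi(0))\}$ with $R>|x^0|$
and let $k\to\infty$. It follows that $\Psi(x^0)$ vanishes at distances larger
than $|x^0|$ from the support of $\Psi(0)$.

{\em Part b).} This is Statement 2, since $\cD_R^0\subset\cD_R^{\rm reg}$.

{\em Part c).} For $\psi\in\cD_L$ and $\chi\in\cD_R$ we have
\begin{equation}
(D\psi,\chi)+(\psi,D\chi)=-\sum_jc_j(\psi)^*\,c_j(\chi).
\label{green}
\end{equation}
Indeed, by Eq.~(\ref{adjoint}) the left hand side vanishes if either spinor is
in $\cD^0$. On the pair $e_j^L,e_k^R$ it equals
$\delta_{jk}\int2\eta\eta'dr=-\delta_{jk}$, by Eq.~(\ref{polar}).

The subspace $\cD_L^{\rm reg}$ is given by $c_j(\psi)=0$ for all $j$ with
$\lambda_j<0$, and $\cD_R^{\rm reg}$ by $c_j(\chi)=0$ for all $j$ with
$\lambda_j>0$. Since no $\lambda_j$ is zero, Eqs.~(\ref{adjoint},\ref{green})
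show that the adjoint of the closed operator $D|_{\cD_L^{\rm reg}}$ is
$-D|_{\cD_R^{\rm reg}}$. Both have trivial kernels by Statement 2, and their
ranges are closed by the compact embedding. Accordingly
\begin{equation}
D:\ \cD_L^{\rm reg}\longrightarrow L^2(\Omega,S)\quad\mbox{is bijective.}
\end{equation}
For each $\psi\in\cD_L$ there is then exactly one $\psi'\in\cD_L^{\rm reg}$
with $D(\psi-\psi')=0$. The natural map
$\ker D|_{\cD_L}\to\cD_L/\cD_L^{\rm reg}$ is thus an isomorphism, and it
commutes with the symmetries. The quotient has as a basis the $e_j^L$ with
$\lambda_j<0$. By Statement 1 it is the representation (\ref{massless}). \Qed

\section{Weyl spinors on a disk and walls without defects}
\label{nogo}

We first return to the model of ref.~\cite{mn06}, in any even dimension
$d=4+n$. The internal space is the ball $\rho\le\rho_0$ in $\R^n$. A Weyl
spinor is described by Eq.~(\ref{ham}) with no dependence on $z$ and with
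$\Gamma_z\psi_L=\psi_L$, $\Gamma_z\psi_R=-\psi_R$. The wall values of $\psi_L$
decompose into the eigenspaces $W_k$ of $K$, which are $W_{\kappa_l}=V_l^+$ and
$W_{-\kappa_l}=\Gamma_\rho V_l^-$.

{\em Statement 4. Consider the self-adjoint boundary conditions for $\cM$ on
this ball which are $Spin(n)$ invariant and, as Lorentz invariance requires, do
not mix $\psi_L$ with $\psi_R$. Exactly one of them has a left handed $V_0^+$
as its whole massless spectrum. Every one which is local, in the sense that its
domain is preserved by multiplication with smooth functions, has infinitely
many massless states.}

{\em Proof.} The $W_k$ are irreducible and inequivalent, so the operator is the
direct sum of its restrictions to the sectors
$\psi_L=\rho^{-(n-1)/2}a(\rho)w$,
$\psi_R=\rho^{-(n-1)/2}b(\rho)\Gamma_\rho w$, with $w\in W_k$. There $D$ acts
as $a'-ka/\rho$ and as $b'+kb/\rho$. The allowed wall values of $\psi_L$ form
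an invariant subspace of $W_k$, which is zero or the whole of $W_k$. So either
$a(\rho_0)=0$ and $b(\rho_0)$ is free, or conversely.

The conditions therefore correspond one to one to the sets
$Z=\{k:\ a(\rho_0)=0\}$. The normalizable massless solutions are $a=\rho^k$ for
$k>0$ and $b=\rho^{-k}$ for $k<0$. There is a left handed $V_l^+$ when
$\kappa_l\notin Z$, and a right handed $V_l^-$ when $-\kappa_l\in Z$. The
required spectrum is obtained only for $Z=\{k>\kappa_0\}$.

Suppose that the condition is local and that some $k$ is not in $Z$. The values
of the spinors in $W_k$ at any one point span the space $\{\Gamma_zv=v\}$,
because this space is irreducible under the stabilizer $Spin(n-1)$ of the
point. Multiplying by smooth functions and adding, we obtain all smooth wall
values. So $Z$ is empty or contains every $k$. In both cases there are
infinitely many massless states. \Qed

The choice $Z=\{k>\kappa_0\}$ is a spectral condition of the
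Atiyah-Patodi-Singer type \cite{aps}. For $n=2$ its sector $k=1/2$ consists of
the constant massless spinor and of the massive states with $J_1(m\rho_0)=0$,
which are the states of refs.~\cite{mn06,mn07}. That model can thus be
completed, and extended to every even $d$, but only nonlocally. This agrees
with the known topological obstruction to local elliptic conditions for Weyl
spinors \cite{ab,bdt}.

We next show that a wall without defects gives no chiral spectrum, whatever
the dimension and the metric. Let $X$ be a compact connected Riemannian spin
manifold of dimension at least two, with a smooth nonempty boundary. Let a
compact connected Lie group $G$ act on $X$ nontrivially by isometries, with a
lift to the spin structure. Let ${\cal S}$ be the sum of any number of copies
of the spinor bundle (of both chiralities if $\dim X$ is even), and $D$ its
Dirac operator.

{\em Statement 5. Let $E\subset{\cal S}|_{\partial X}$ be a smooth $G$
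invariant subbundle which defines an elliptic condition on $\psi_L$, and let
$\psi_R$ obey the adjoint condition. Then the left handed and the right handed
massless states form equivalent representations of $G$.}

{\em Proof.} We must show that the character valued index of $D$ with the
condition $E$ is zero. We transfer the problem to the wall and apply there the
argument of ref.~\cite{ah}.

Let $E_\pm$ be the eigenbundles of $\Gamma_\nu$. They define elliptic
conditions, adjoint to each other. Neither allows a massless state, by the flux
argument of Statement 2 and unique continuation \cite{bw}. Hence every section
$u$ of $E_-$ is the $E_-$ part of the wall value $Qu$ of exactly one solution
of $D\psi=0$. By the standard reduction of an elliptic problem to the boundary
\cite{hormander}, $Q$ is a pseudodifferential operator of order zero whose
principal symbol maps $E_-$ isomorphically onto $\cN(\xi)$.

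Let $\Pi$ be the orthogonal projection onto $E^\perp$. Then $T=\Pi Q$ is a $G$
invariant elliptic operator from $E_-$ to $E^\perp$ on the closed manifold
$\partial X$. The two maps $\psi\mapsto D\psi$ and
$\psi\mapsto\Pi\psi|_{\partial X}$, defined on $H^1$, are onto $L^2$ and
$H^{1/2}$, respectively. Each of them, restricted to the kernel of the other,
therefore has the kernel and the cokernel of the pair. So our index is the
index of $T$.

Take a circle in $G$ which acts nontrivially, and denote its elements by $q$,
$|q|=1$. The character ${\rm ind}_qT$ is a Laurent polynomial. For generic $q$
the fixed point formula \cite{as} expresses it as a sum over the components $F$
of the fixed set in $\partial X$,
\begin{equation}
{\rm ind}_qT=\sum_F\pm\int_{T^*F}
\frac{\sum_wq^w\,{\rm ch}(\sigma_w)\;{\rm Td}(TF\otimes\mathbb{C})}
{\prod_j(1-q^{m_j}e^{x_j})(1-q^{-m_j}e^{-x_j})}.
\label{lefschetz}
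\end{equation}
Here $m_j>0$ and $x_j$ are the weights and the Chern roots of the normal bundle
of $F$ in $\partial X$, and $\sigma_w$ is the part of weight $w$ of the symbol
of $T$ over $F$.

Put $m_F=\sum_jm_j$. We have $m_F>0$, since an isometry which fixes an open
piece of the wall also fixes $\nu$ there and is the identity. The weights of
${\cal S}|_F$ are $\frac12\sum_j\pm m_j$. As $E_-$ and $E^\perp$ are subbundles
of ${\cal S}$, only $|w|\le m_F/2$ occur. Each term of Eq.~(\ref{lefschetz}) is
then a rational function of $q$ which is $O(|q|^{-m_F/2})$ at infinity and
$O(|q|^{m_F/2})$ at zero. A Laurent polynomial which tends to zero at both ends
vanishes. The circles which act nontrivially are dense in a maximal torus, so
the character vanishes on $G$. \Qed

A pointwise elliptic condition must accordingly be singular somewhere if it is
to protect masses. By the Theorem a single point is enough.

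\section{Properties of spinors in $d=1+3$}
\label{properties}

{\em One family.} Let $\Omega$ be a ball of radius $\rho_0$. On the whole wall
put $s=\sin\beta\,\nu+\cos\beta\,\tau$, with $\beta$ as in Eq.~(\ref{window})
and with $\tau$ pointing along the meridians, away from the pole at which
$\nu=-e_z$. This pole is a defect with the angle $\beta$, and the opposite pole
is a defect with the angle $\pi-\beta$. The symmetry is $Spin(n)$, and by the
Theorem {\em the only massless states are one left handed $V_0^+$}.

Here the massless states and a bound on the other masses are explicit. The ball
is the M\"obius image of the half space, with the poles at $r=0$ and
$r=\infty$. With $t=\ln r$ its metric is $w^2(dt^2+d\Omega_n^2)$, where
$d\Omega_n^2$ is the metric of the unit hemisphere and
\[
w=\frac{\rho_0}{\cosh t+\cos\theta}\le\rho_0 .
\]
In the frame carried over from the half space put $\psi=w^{-n/2}\phi$. Then
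$\|\psi\|^2=\int w|\phi|^2$ and
$\|D\psi\|^2=\int w^{-1}|(\partial_t-L)\phi|^2$. The massless states are
\begin{equation}
\psi_L=(\cosh t+\cos\theta)^{n/2}\,e^{\lambda_0t}\,\phi_{\lambda_0},
\end{equation}
where $\lambda_0$ is the only eigenvalue of $L$ in $[-1/2,1/2]$, and
$\phi_{\lambda_0}$ is given by Eqs.~(\ref{ansatz},\ref{hyper}) with
$v\in V_0^+$.

If $\psi_R\in\cD_R^0$ vanishes near the poles, then
\[
\int|(\partial_t-L)\phi|^2=\int\big(|\partial_t\phi|^2+|L\phi|^2\big)
\ge\lambda_0^2\int|\phi|^2 .
\]
By density $\|D\psi_R\|\ge|\lambda_0|\,\|\psi_R\|/\rho_0$ on the whole of
$\cD_R^0$. With Eq.~(\ref{upper}), every nonzero mass obeys
\begin{equation}
m\ge\frac{|\lambda_0|}{\rho_0}>\frac{(n-1)\sin\beta}{2\rho_0}.
\end{equation}
For $d=1+6$ and $\beta=\pi/6$ there is one massless spinor, of charge $1/2$,
and all the other states are heavier than $1/(4\rho_0)$.

{\em Any number of families.} Remove from the interior of the ball $N-1$
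disjoint closed balls centred on the $z$ axis. Each of the $N$ spheres of the
wall has one pole with $\nu=-e_z$, and on each sphere we define $s$ as above.
The symmetry is still $Spin(n)$, and {\em the massless states are exactly $N$
left handed copies of $V_0^+$}. For $n=10$, $N=3$ and $\sin\beta=1/10$, one
spinor in $d=1+14$ gives
\begin{equation}
{\bf 16}\oplus{\bf 16}\oplus{\bf 16}\quad\mbox{of }Spin(10),
\end{equation}
that is, three families of quarks and leptons with right handed neutrinos and
with no mirror partners.

The Theorem allows any change of the wall and of $s$ away from the defects
which respects (A). We may, for example, add to $s$ the Killing vector of the
hypercharge, cut off near the poles, and normalize the sum. The symmetry is
then locally $SU(3)\times SU(2)\times U(1)\times U(1)$, and the same $48$
states remain massless.

{\em Coupling to the gauge fields.} The Kaluza-Klein fields
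$A_\mu^{ij}(x)=-A_\mu^{ji}(x)$ enter through the background metric
\begin{equation}
\eta_{\mu\nu}dx^\mu dx^\nu-(dy^i+A_\mu^{ij}y^jdx^\mu)^2-dz^2 .
\end{equation}
Gauge transformations are $x$ dependent rotations of $y$. They preserve the
wall, the involution and the conditions at the defects. In the spinor action
$\partial_\mu$ is replaced by $\partial_\mu+\frac i2A_\mu^{ij}M^{ij}$, where
$M^{ij}=-i(y^i\partial_j-y^j\partial_i)-\frac i4[\Gamma^i,\Gamma^j]$ is the
total angular momentum. The only other new term is proportional to
$F_{\mu\nu}^{ij}\,y^j\,\bar\Psi\gamma^i\gamma^\mu\gamma^\nu\Psi$. It connects
$\psi_L$ with $\psi_R$, so it vanishes between massless states. In an
orthonormal basis of these states the Lagrange density is
\begin{equation}
{\cal L}=\sum_{A=1}^N\chi_A^\dagger\,i\bar\sigma^\mu
\Big(\partial_\mu+\frac i2A_\mu^{ij}S^{ij}\Big)\chi_A ,
\end{equation}
with $\chi_A$ left handed Weyl fields and $S^{ij}$ the generators of $V_0^+$.
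The coupling is chiral and is the same for all the families.

{\em Mass protection.} In odd $d$ a mass term is allowed already before the
compactification, but it cannot remove these states. Let $B$ be any bounded
operator which commutes with the gauge group, a constant mass for example. By
the compact embedding of Sect.~\ref{hermiticity}, $D+B$ is a compact
perturbation of $D$ on $\cD_L$, so it has the same index in every
representation. The left handed massless multiplets $V_0^+$ therefore still
outnumber the right handed ones by $N$. For $n=2$ modulo $4$, which includes
$n=2$ and $n=10$, $V_0^+$ is not equivalent to its conjugate, and Majorana
masses of the families are forbidden as well.

\section{Conclusions}
\label{conclusions}

We have shown that the pointwise involution of Eq.~(\ref{bc}), on the smooth
wall of a flat space, leads to mass protected spinors as soon as it has
suitable point defects. The ordinary Dirac Hamiltonian is self-adjoint and
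causal, its states are complete, and its massless states are given exactly by
Eq.~(\ref{massless}). The single charge $1/2$ of ref.~\cite{mn06} is recovered
in $d=1+6$, and the same construction gives three families of $Spin(10)$ in
$d=1+14$. By Statements 4 and 5, neither a local condition for a Weyl spinor on
a disk nor a smooth pointwise elliptic condition can give such a spectrum.

Some things are assumed and not derived. As in refs.~\cite{mn05,mn06,mn07}, the
wall, the boundary condition and the gauge fields are a fixed background. The
number of families is accordingly an input, and so is the choice to allow the
singular modes for $\psi_L$ and not for $\psi_R$. A single charge $1/2$ would
be anomalous if the $U(1)$ field were quantized, whereas the ${\bf 16}$ has no
gauge anomaly in $d=1+3$. The massive states carry all the representations
$V_l^\pm$, as completeness requires. Whether a dynamical wall can settle into a
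configuration with such defects remains open.

\appendix

\section{Estimates for the angular equation}
\label{appendix}

Let $(f,g)$ be the solution (\ref{hyper}) on $0<\theta\le\pi/2$. It is real and
nowhere equal to $(0,0)$, so there is a continuous angle $\omega(\theta;\mu)$
with $(f,g)\propto(\cos\frac\omega2,\sin\frac\omega2)$ and $\omega(0;\mu)=0$.
By Eqs.~(\ref{fg},\ref{hyper}),
\begin{equation}
\omega'=-2\mu-2\kappa\,\frac{\sin\omega}{\sin\theta},\qquad
\omega=-\frac{2\mu\,\theta}{2\kappa+1}+O(\theta^3).
\label{pruefer}
\end{equation}
Since $f$ is even and $g$ is odd in $\mu$, the angle is odd in $\mu$.
Differentiating Eq.~(\ref{fg}) with respect to $\mu$ we find
\[
f\,\partial_\mu g-g\,\partial_\mu f=-\int_0^\theta(f^2+g^2)\,d\theta'<0,
\]
so $\omega$ decreases strictly with $\mu$. By definition
$\alpha_l=\omega(\pi/2;-1/2)$.

Let $-1/2\le\mu<0$. Then $0<\omega<\theta$ for small $\theta$. This remains
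true up to $\theta=\pi/2$, because $\omega'>0$ where $\omega=0$, and
$\omega'<1$ where $0<\omega<\pi$. In particular $0<\alpha_l<\pi/2$.

For the upper bound put $h=2|\mu|-2\kappa\sin\omega$. Eq.~(\ref{pruefer}) gives
$\omega'\le h$, and therefore $h'\ge-2\kappa\cos\omega\;h$. Since $h(0)>0$, the
function $h$ stays positive, that is
\begin{equation}
\sin\omega<\frac{|\mu|}{\kappa}.
\label{upper}
\end{equation}
For $\mu=-1/2$ this gives $\sin\alpha_l<1/(2\kappa)$.

For the lower bound take $\mu=-1/2$ and
$\omega_0=\arcsin[\sin\theta/(2\kappa+1)]$. Since $\omega_0<\theta$, we have
$\omega_0'<1/(2\kappa+1)$ for $\theta>0$. Wherever $\omega\le\omega_0$,
Eq.~(\ref{pruefer}) gives
\[
\omega'\ge1-\frac{2\kappa}{2\kappa+1}>\omega_0' .
\]
Suppose that $\omega\le\omega_0$ at some $\theta_1>0$. The difference
$\omega-\omega_0$ vanishes at $\theta=0$ and is increasing at $\theta_1$, so it
has a negative minimum inside $(0,\theta_1)$. There its derivative would be
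both zero and positive. Hence $\omega>\omega_0$ throughout, and
$\sin\alpha_l>1/(2\kappa+1)$. With $2\kappa=n+2l-1$ this proves
Eq.~(\ref{alpha}).

\end{document}
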